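\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}
\title{Exact equation of state of a strongly localized Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas of hard-sphere bosons in a three-dimensional white-noise potential is
studied in the thermodynamic limit at large negative chemical potential.
Its density and pressure are derived rigorously from the many-body
Hamiltonian, with a relative error that tends to zero uniformly in the
scattering length. At zero temperature $n=N(\mu)/[1-\exp(-4gK_0|\mu|)]$,
where $N$ is the one-particle integrated density of states, $g$ the coupling
constant and $1/K_0$ the strength of the noise. This law connects the regime
of many bosons per well with that of one boson per well. The equation of
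state at positive temperature and the limiting one-body correlator are also
obtained.
\end{abstract}
\maketitle

\section{Introduction}

A particle in a Gaussian random potential has bound states of arbitrarily
low energy. They are produced by rare wells of an optimal shape and form the
tail of the density of states \cite{Zit,Halp}. For white noise the exponent
and the one-loop prefactor of the tail were computed by the instanton method
\cite{Cardy,BP}, and the exponent has since been proved \cite{HL,MZ}. Free
bosons would all collect in the deepest well of the sample, so the repulsion
controls the thermodynamics at every density. Perturbation theory in the
random field \cite{Huang} does not reach this regime.

Let $\hbar=m=1$, $\langle V(x)V(x')\rangle=\delta(x-x')/K_0$ and
$E_0=K_0^{-2}$, and let $g=4\pi a$, where $a$ is the scattering length. From
a saddle point of a Keldysh effective action, Babichenko and Babichenko
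\cite{BB} obtained
\begin{equation}
gn/|\mu|=\exp\big(-A\sqrt{|\mu|/E_0}\big),\qquad A\sim4 . \label{old}
\end{equation}
With logarithmic accuracy the same law follows from the picture of separate
condensate droplets, developed by Falco, Nattermann and Pokrovsky \cite{FNP}
and by Shklovskii \cite{Shk}. The filling of one-dimensional tail states was
studied by Lugan et al.\ \cite{Lugan}. These derivations treat the bosons in
a well in mean-field approximation and do not control the error. The rigorous
many-body results known to us concern nonnegative potentials of Poisson type,
in one dimension \cite{SYZ} and in higher dimensions \cite{KP,BKPS}. They do
not give the equation of state in a Gaussian tail.

In this paper we prove that for hard spheres at zero temperature, as
$\mu\to-\infty$,
\begin{equation}
n=\frac{N(\mu)}{1-\exp(-4gK_0|\mu|)}\,[1+o(1)],\qquad
p=nT_*[1+o(1)],\qquad T_*=\frac2A\sqrt{E_0|\mu|}. \label{main}
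\end{equation}
Here $p$ is the pressure, $N(\mu)$ is the number of one-particle levels below
$\mu$ per unit volume, and $A\approx13.36$ is the exact tail constant. The
error is uniform in $0<a\le a_0$ for any fixed $a_0$. Thus the density itself
is determined, and not only its logarithm. We also find the equation of state
for temperatures up to any fixed fraction of $T_*$, Eq.~(\ref{eos}), and the
one-body correlator, Eq.~(\ref{corr}).

The picture of isolated wells is that of Refs.~\cite{FNP,Shk,Lugan}, and their
filling by an integer number of bosons is familiar from the lattice model
without hopping \cite{Fisher}. Two Gaussian inequalities replace the saddle
point approximation. We use Borell's inequality in the manner of
Ref.~\cite{FO}, and Ehrhard's inequality as it is used for suprema of Gaussian
fields \cite{Lifshits}. The energy of a well is estimated by the cell method
of Refs.~\cite{LY,LSY}.

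\section{Averaged grand potential}

We measure lengths in units of $K_0/4$ and energies in units of $8E_0$. The
one-particle Hamiltonian becomes $H=-\Delta+\xi$, where $\xi$ is white noise
of unit strength. Let $Q$ be the positive radial decaying solution of
$-\Delta Q+Q=Q^3$, and let $M=\int Q^2$. The virial identities give
$\int Q^4=4M$, and numerically $4M\approx75.589$ \cite{Suslov}. Put
$A=M/\sqrt2$ and
\begin{equation}
\mu=-\kappa^2,\quad T_*=\frac\kappa M,\quad U=\frac{32\pi a\kappa^3}{M},\quad
u=\frac U{T_*}=32\pi a\kappa^2,\quad \tau=\frac T{T_*}. \label{par}
\end{equation}
In the original units $u=4gK_0|\mu|$, and $T_*$ is as in (\ref{main}). We fix
$a_0$ and $1/2\le\tau_0<1$, and assume $0<a\le a_0$ and $0\le\tau\le\tau_0$.
The symbol $o(1)$ refers to $\kappa\to\infty$ and is uniform in $a$ and
$\tau$. The average over $\xi$ is denoted by $\E$.

White noise requires a renormalization of the zero of energy \cite{Labbe}.
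We use the construction of Matsuda and van Zuijlen \cite{MZ}. Let
$\xi_\varepsilon$ be the mollified noise. There are constants $c_\varepsilon$,
a sequence $\varepsilon\to0$ and a set $\Xi$ of probability one with the
following properties. For $\xi\in\Xi$ and every cube $D$, the Dirichlet
operators $-\Delta+\xi_\varepsilon+c_\varepsilon$ converge in norm resolvent
sense, together with their eigenvalues, to an operator $H_\xi$. Its quadratic
form has domain $wH^1_0(D)$ and equals
\begin{equation}
q[wv]=\int_D\Big\{w^2|\nabla v|^2+\mathbf B\cdot\nabla(v^2)+b\,v^2\Big\}.
\label{form}
\end{equation}
Here $w>0$ is H\"older continuous on $\overline D$, and $\mathbf B$ and $b$
are bounded. In Ref.~\cite{MZ} the last two terms are written as a
distribution of H\"older regularity above $-1$. Such a distribution is
$1-\Delta$ applied to a $C^1$ function, which gives (\ref{form}).

The regularized forms have the same representation, with uniformly convergent
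coefficients. Two properties therefore pass to the limit. The form in a
subcube is the restriction of (\ref{form}), and
\begin{equation}
H_\xi=H_{\xi-h}+h\qquad\text{if }h\in L^2\text{ and }\xi,\ \xi-h\in\Xi .
\label{shift}
\end{equation}

The Hamiltonian $H_k$ of $k$ bosons is defined by the sum of the forms
(\ref{form}), restricted to symmetric functions that vanish when some
$|x_i-x_j|<a$. Let $E_k$ be its lowest eigenvalue. For a cube of side $L$ put
\[
P_L(\mu)=T\ln\sum_{k\ge0}\Tr e^{-(H_k-\mu k)/T},
\]
which becomes $\max_k(\mu k-E_k)$ at $T=0$. The pressure is
$p=\lim_{L\to\infty}L^{-3}\E P_L$. It is convex in $\mu$, and the density $n$
denotes either of its one-sided derivatives.

The problem can be reduced to a cube of fixed side $L\ge2$. There is an
absolute constant $C_0$ such that
\begin{equation}
\frac{\E P_L(\mu)}{(L+a)^3}\le p(\mu)\le\frac{\E P_L(\mu+C_0)}{(L-1)^3}.
\label{sand}
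\end{equation}
For the left inequality, confine the particles to cubes separated by corridors
of width $a$. This also shows that the limit defining $p$ exists.

For the right inequality, cover space by cubes $D_j$ of side $L$ and spacing
$L-1$. Choose smooth $\chi_j$ supported in $D_j$, with $\sum\chi_j^2=1$ and
$\sum|\nabla\chi_j|^2\le C_0$. Equation (\ref{form}) gives
\[
\sum_jq[\chi_jf]\le q[f]+C_0\|f\|^2 .
\]
The isometry $f\mapsto(\chi_jf)_j$, applied to every particle, maps the Fock
space into the product of the Fock spaces of the $D_j$. It preserves the
hard-core condition within each $D_j$. Dropping that condition between
different cubes and using the min-max principle proves (\ref{sand}).

In the same way, if $\nu(E)$ counts the eigenvalues of $H$ in the cube that
do not exceed $E$, then
\begin{equation}
L^{-3}\,\E\nu(E)\le N(E)\le(L-1)^{-3}\,\E\nu(E+C_0). \label{sandN}
\end{equation}
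The shift $C_0$ will be harmless, because the relevant energy scale $T_*$
tends to infinity. From now on $L$ is fixed, and constants $c,C>0$ may depend
on $L$, $a_0$ and $\tau_0$.

\section{Integration over the random field}

We split the noise into a typical part, which contains the ultraviolet
singularities, and a square integrable part, which contains the well. Choose a
compact set $G\subset\Xi$ with $\Prob(G)\ge1/2$ on which the H\"older norm of
$\ln w$ and the suprema of $|\mathbf B|$ and $|b|$ are bounded by a constant.
Define
\[
r=\min\{\|h\|_2:\ \xi-h\in G\}.
\]
Borell's inequality \cite{Borell} states that
\begin{equation}
\Prob(r>t)\le e^{-t^2/2},\qquad t\ge0. \label{borell}
\end{equation}
By (\ref{shift}), the form of $H_\xi$ is (\ref{form}) with the coefficients of
$\xi-h\in G$, plus a potential $h$ with $\|h\|_2=r$. Below, $w$ refers to
this typical part.

Let $\lambda_j$ and $\lambda_j^0$ be the Dirichlet eigenvalues of $H_\xi$ and
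of $-\Delta+h$ in the cube. The H\"older and Sobolev inequalities give
$\int|h|f^2\le\frac12\|\nabla f\|^2+Cr^4\|f\|^2$. Applying this, with a
smaller first constant, to $v$, we find
\begin{equation}
q[wv]\ge\frac12\int w^2|\nabla v|^2-\Lambda\int w^2v^2,\qquad
\lambda_j\ge cj^{2/3}-\Lambda,\qquad \Lambda=C(1+r^4). \label{coerc}
\end{equation}

For a sharper comparison, take a smooth $\tilde w$ with
$|w/\tilde w-1|\le\delta$ and $|\nabla\tilde w|\le C_\delta$, and put
$f=\tilde wv$. Then $\|wv\|^2=(1+O(\delta))\|f\|^2$, and the Cauchy--Schwarz
inequality gives
\begin{equation}
\Big|q[wv]-\int\big(|\nabla f|^2+hf^2\big)\Big|
\le C\delta\big(\|\nabla f\|^2+r^4\|f\|^2\big)+C_\delta\|f\|^2 .
\label{cmpform}
\end{equation}
By the min-max principle, after renaming $\delta$, we have for every
$\delta>0$
\begin{equation}
|\lambda_j-\lambda_j^0|\le\delta\big(|\lambda_j^0|+r^4\big)+C_\delta .
\label{cmp}
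\end{equation}

We need the following result of Carlen, Frank and Lieb \cite{CFL} (their case
$d=3$, $\gamma=1/2$). On $\mathbb R^3$ one has
$-\Delta+h\ge-(\|h\|_2^2/4M)^2$. If along a sequence $\|h\|_2^2\to4M$ and the
lowest eigenvalue tends to $-1$, then suitable translates of $h$ converge to
$-Q^2$ in $L^2$. The first statement and (\ref{cmp}) give, for every
$\delta>0$,
\begin{equation}
\lambda_1\ge-(1+\delta)(r^2/4M)^2-C_\delta . \label{keller}
\end{equation}

Call a realization a \emph{$\delta$-well} if
\[
r^2\le(4M+\delta)\kappa\qquad\text{and}\qquad
\lambda_1\le-(1-\delta)\kappa^2 .
\]
Let $\phi>0$ be the normalized ground state in the variable $y=\kappa x$. We
claim that along any sequence of $\delta$-wells with $\delta\to0$ and
$\kappa\to\infty$, after suitable translations,
\begin{equation}
\lambda_2-\lambda_1\ge c\kappa^2,\qquad \|\phi\|_\infty\le C,\qquad
\phi\to\phi_*=Q/\sqrt M, \label{well}
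\end{equation}
where the convergence holds in $L^2$ and locally uniformly.

Indeed, restrict $h$ to the cube and rescale it to $\kappa^{-2}h(y/\kappa)$.
Its squared norm is at most $4M+o(1)$. By (\ref{cmp}), the lowest eigenvalue
in this potential is at most $-1+o(1)$. Its translates therefore converge to
$-Q^2$. The operator $-\Delta-Q^2$ has the simple isolated lowest eigenvalue
$-1$, with eigenfunction $\phi_*$. Hence (\ref{cmp}) gives the gap, and
(\ref{cmpform}) gives convergence in $L^2$.

The function $\phi/w$ solves a uniformly elliptic equation in divergence form.
In the variable $y$ its first-order coefficients are bounded, and its
zeroth-order coefficient is bounded in $L^2$ on every unit ball. Since
$2>3/2$, the De Giorgi--Stampacchia estimates \cite{Stamp} give a uniform
bound up to the Dirichlet boundary and uniform interior H\"older bounds. The
boundary recedes to infinity, because the rescaled potential is supported in
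the rescaled cube and converges to $-Q^2<0$. This proves (\ref{well}).

We turn to the distribution $F(E)=\Prob(\lambda_1\le E)$. It is known
\cite{HL,MZ} that for every cube
\begin{equation}
\ln F(-\kappa^2)=-2M\kappa\,[1+o(1)], \label{logtail}
\end{equation}
and that the same holds for $\ln N$. In the original units
$2M\kappa=A\sqrt{|\mu|/E_0}$. We need to differentiate this relation.

Let $\Phi$ be the standard normal distribution function. Ehrhard's inequality
\cite{Ehr} says that $\Phi^{-1}\circ\Prob$ is concave under Minkowski
combinations of convex sets. The regularized $\lambda_1$ is an infimum of
affine functions of $\xi$, and so is concave in $\xi$. Therefore
\[
t(E)=\Phi^{-1}(1-F(E))
\]
is concave in $E$, and it remains so as $\varepsilon\to0$. By (\ref{logtail}),
$t(E)\simeq2\sqrt M|E|^{1/4}$. The derivative of a concave function lies
between its difference quotients, so $|t'|\simeq t/(4|E|)$. Also
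$-\frac{d}{dt}\ln(1-\Phi(t))\simeq t$. Thus $F$ is locally Lipschitz in the
tail, and almost everywhere
\begin{equation}
F'(E)/F(E)=M|E|^{-1/2}[1+o(1)],\qquad E\to-\infty . \label{slope}
\end{equation}
At $E=\mu$ this logarithmic slope is $1/T_*$.

Finally, suppose $\lambda_2\le\mu$. By (\ref{keller}) and the gap in
(\ref{well}), this forces $r^2>(4M+c)\kappa$. Since
$\nu(\mu)\le C\Lambda^{3/2}$, Eqs.~(\ref{borell}) and (\ref{logtail}) show
that $\E\nu(\mu)=F(\mu)[1+o(1)]$. Equations (\ref{sandN}) and (\ref{slope})
then give
\begin{equation}
L^{-3}F(\mu)\le N(\mu)\le(L-1)^{-3}F(\mu)[1+o(1)]. \label{NF}
\end{equation}

\section{Quantum fluctuations in a single well}

Put $W_k=E_k-k\lambda_1$. Dropping the hard-core conditions between two groups
of particles shows that $W_k$ is superadditive in $k$. We prove that for every
$\eta>0$ there is $\delta>0$ such that, for large $\kappa$ and every
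$\delta$-well,
\begin{equation}
\Big|W_k-\tfrac12Uk(k-1)\Big|\le\tfrac\eta2\,Uk(k-1)
\qquad\text{if }ka\kappa\le\delta . \label{Wk}
\end{equation}
No other bound on $k$ is imposed. It suffices to consider a sequence
satisfying (\ref{well}), with $k\ge2$ and $k\alpha\to0$, where
$\alpha=a\kappa$.

Write the wave function as $\Psi=X\prod_i\phi(y_i)$, and let
$d\varpi=\prod_i\phi^2(y_i)\,dy_i$. Testing the equation for $\phi$ against
$\phi X^2$ in each variable removes the random potential:
\begin{equation}
\frac{W_k}{\kappa^2}=\inf_X
\frac{\sum_i\int|\nabla_iX|^2d\varpi}{\int|X|^2d\varpi}. \label{gsr}
\end{equation}
Here $X$ vanishes on the hard cores, which now have diameter $\alpha$. Since
$\int\phi_*^4=4/M$, we must show that (\ref{gsr}) is asymptotic to
$4\pi\alpha k(k-1)\int\phi_*^4$.

For the upper bound take $X=\prod_{i<j}f(y_i-y_j)$, with
\[
f(y)=\min\Big\{1,\ \frac{(1-\alpha/|y|)_+}{1-\alpha}\Big\}.
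\]
Then $\int|\nabla f|^2=4\pi\alpha/(1-\alpha)$, while $\int|\nabla f|$ and
$\int(1-f^2)$ are $O(\alpha)$. Let $I_j$ be the denominator of (\ref{gsr}) for
$j$ particles, with $I_j=1$ for $j\le1$. The inequality
$\prod f^2\ge1-\sum(1-f^2)$ gives $I_j\ge(1-Ck\alpha)I_{j-1}$ for $j\le k$.

In each term of the numerator, bound by one the undifferentiated factors that
involve the two or three particles concerned. Young's inequality and
$\|\phi\|_\infty\le C$ bound the numerator by
\[
k(k-1)I_{k-2}\,\frac{4\pi\alpha}{1-\alpha}\int\phi^4+Ck^3\alpha^2I_{k-3}.
\]
Since $k\alpha\to0$ and $\int\phi^4\to\int\phi_*^4$, this is the required
upper bound.

The upper bound and the gap show that in the ground state the mean number of
particles outside $\phi$ is $O(k^2\alpha)=o(k)$. The one-body density divided
by $k$ therefore converges to $\phi_*^2$ in $L^1$. If $k$ stays bounded,
$\Psi$ converges in $L^2$ to $\prod\phi_*(y_i)$.

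For the lower bound we use the estimate of Lieb and Yngvason \cite{LY}. At
fixed $m$, the Neumann ground state energy of $m$ hard spheres in a cube of
side $\ell$ satisfies
\begin{equation}
\mathcal E(m,\ell)\ge4\pi\alpha\,m(m-1)\,\ell^{-3}[1-o(1)]
\qquad\text{as }\alpha/\ell\to0. \label{LY}
\end{equation}
Cover a large fixed ball $\mathcal B$ by cells $\mathcal C$ of side $\ell$,
and let $m_{\mathcal C}$ be their occupation numbers. In (\ref{gsr}) drop the
gradients outside the cells and the constraints between different cells.

Fix $m_0\ge2$ and $\eta'>0$. By (\ref{well}), the weight $\phi^2$ is constant
on each cell up to a factor that is arbitrarily close to one when $\ell$ is
small. For $m\le m_0$ we can therefore apply (\ref{LY}). For $m>m_0$ we use
the superadditivity of the weighted cell energy. This gives
\begin{equation}
\frac{W_k}{\kappa^2}\ge(1-\eta')\frac{4\pi\alpha}{\ell^3}
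\sum_{\mathcal C}\langle\omega(m_{\mathcal C})\rangle_\Psi,\qquad
\omega(m)=\begin{cases}m(m-1),&m\le m_0,\\ m(m_0-1)/2,&m>m_0.\end{cases}
\label{cells}
\end{equation}
Passing to a subsequence, we may assume that $k$ is constant or that
$k\to\infty$.

If $k$ is constant, take $m_0=k$ and a small fixed $\ell$. The sum in
(\ref{cells}) converges to
$k(k-1)\sum_{\mathcal C}(\int_{\mathcal C}\phi_*^2)^2$. Now let $\ell\to0$,
enlarge $\mathcal B$, and let $\eta'\to0$.

If $k\to\infty$, take $\ell^3=m_1/k$ with a large fixed $m_1$. Then
$\ell\to0$ and $\alpha/\ell\to0$. Let $\sigma_{\mathcal C}$ be the value of
$m_1\phi_*^2$ at the center of $\mathcal C$, and choose
$m_0\ge4m_1\|\phi_*\|_\infty^2+1$. For all $m$ we then have
\[
\omega(m)\ge(2\sigma_{\mathcal C}-1)m-\sigma_{\mathcal C}^2 .
\]
The convergence of the density gives
\[
\ell^{-3}\sum_{\mathcal C}\langle\omega(m_{\mathcal C})\rangle_\Psi
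\ge k^2\Big[\int_{\mathcal B}\phi_*^4-\frac1{m_1}-o(1)\Big].
\]
Letting $m_1$ and $\mathcal B$ grow and $\eta'\to0$ completes the proof of
(\ref{Wk}).

We next pass from energies to the grand potential. Introduce the potential of
a single mode,
\begin{equation}
\Pi(\zeta;U,T)=T\ln\sum_{k\ge0}\exp\frac{k\zeta-Uk(k-1)/2}{T},\qquad
\Pi(\zeta;U,0)=\sum_{j\ge0}(\zeta-jU)_+ . \label{Pi}
\end{equation}
Let $\mu'=\mu+sT_*$ with $|s|\le2$. The parameters (\ref{par}) keep their
values at $\mu$. Take $\eta<1/4$, and suppose first that $T>0$ and
$a\le\kappa^{-3/2}$.

Put $k_0=\lfloor\delta/a\kappa\rfloor$, which tends to infinity. For $k>k_0$,
superadditivity and (\ref{Wk}) give
\[
W_k\ge\frac{k}{2k_0}W_{k_0}\ge c_\delta k\kappa^2 .
\]
The same bound holds for $Uk(k-1)/2$. Suppose that
$|\lambda_1-\mu|\le\delta'\kappa^2$, with $\delta'$ small compared with
$c_\delta$. Then the terms with $k>k_0$ in (\ref{Pi}) and in
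$\sum_ke^{(\mu'k-E_k)/T}$ add up to $o(1)$ times the term $k=1$. This remains
true when $W_k$ and $U$ are reduced by the factors used below.

Excited states are controlled by the form inequality
\begin{equation}
H_k-k\lambda_1\ge(1-\eta)W_k+\eta\sum_{i=1}^k(H-\lambda_1)_i . \label{exc}
\end{equation}
By the min-max principle, $\Tr e^{-H_k/T}$ is at most
$e^{-(k\lambda_1+(1-\eta)W_k)/T}$ times
\[
\prod_{j\ge2}\big(1-e^{-\eta(\lambda_j-\lambda_1)/T}\big)^{-1}.
\]
This product is $1+o(1)$, by (\ref{coerc}), the gap, and $T\le\kappa$. Finally,
multiplying $Z\ge0$ by $1+o(1)$ multiplies $\ln(1+Z)$ by $1+o(1)$. Hence for
$\delta$-wells with $|\lambda_1-\mu|\le\delta'\kappa^2$,
\begin{equation}
[1-o(1)]\,\Pi\big(\mu'-\lambda_1;(1+\eta)U,T\big)\le P_L(\mu')\le
[1+o(1)]\,\Pi\big(\mu'-\lambda_1;(1-\eta)^2U,T\big). \label{onemode}
\end{equation}

If $a>\kappa^{-3/2}$, the upper bound holds with $a$ replaced by
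$\kappa^{-3/2}$, because $P_L$ decreases with $a$. The lower bound holds with
$U=\infty$, by keeping only $k\le1$. In both bounds $U/T_*\to\infty$.

We also need a crude bound for arbitrary realizations. For any chemical
potential $\mu'\le0$,
\begin{equation}
P_L(\mu')\le C(\Lambda+T)^{5/2}(1+1/a). \label{crude}
\end{equation}
To prove it, divide the cube into cells of side $\ell$ in the original
variable $x$. By (\ref{LY}) and monotonicity in $a$, the weighted kinetic
energy of two particles in a cell is at least $c\min(a,\ell)/\ell^3$. By
superadditivity, that of $m$ particles is at least
$c(m-1)\min(a,\ell)/\ell^3$.

Put $\Lambda'=\Lambda+T$. We can choose $\ell$ with
$\ell^{-3}\le C(\Lambda'/a+\Lambda'^{3/2})$ so that half of the kinetic term in
(\ref{coerc}), summed over the particles, is at least
$\Lambda'(k-L^3/\ell^3)$. What remains is an ideal gas with levels above
$T+cj^{2/3}$. Thus $P_L\le\Lambda'L^3/\ell^3+CT^{5/2}$, which gives
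(\ref{crude}).

\section{Calculation of the density and the chemical potential}

The average over wells will be expressed through the function
\begin{equation}
\Theta(u,\tau)=\int_{-\infty}^\infty\Pi(\zeta;u,\tau)\,e^{-\zeta}d\zeta,\qquad
\Theta(u,0)=\frac1{1-e^{-u}},\qquad
\Theta(\infty,\tau)=\frac{\pi\tau}{\sin\pi\tau}. \label{Theta}
\end{equation}
Dropping $u$ in (\ref{Pi}) for $\zeta\le-1$, and writing
$k\zeta=k(\zeta+1)-k$ for $\zeta\ge-1$, we get
\begin{equation}
\Pi(\zeta;u,\tau)\le
\begin{cases}Ce^{\zeta/\tau_0},&\zeta\le-1,\\
C(1+1/u)(1+\zeta^2),&\zeta\ge-1.\end{cases} \label{dom}
\end{equation}
Since $\Theta(u,\tau)\ge\Theta(u,0)$, the function $\Theta$ is comparable to
$1+1/u$. It is convex and decreasing in $u$, so
\[
|u\,\partial_u\Theta|\le2\Theta(u/2,\tau)\le C\Theta(u,\tau).
\]
A relative change of $u$ by $O(\eta)$ thus changes $\Theta$ by a factor
$1+O(\eta)$. By (\ref{dom}), also $\Theta(u,\tau)\to\Theta(\infty,\tau)$ as
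$u\to\infty$, uniformly in $\tau$.

We now compute $\E P_L(\mu')$ for $T>0$. Given $\eta$, choose $\delta$ and
$\delta'\le\delta$ as in the preceding section. Choose $\delta''\le\delta$ so
small that, by (\ref{keller}), $r^2\le(4M+\delta'')\kappa$ implies
$\lambda_1\ge\mu-\delta'\kappa^2$ for large $\kappa$. The realizations fall
into three classes.

\emph{Class 1: $r^2>(4M+\delta'')\kappa$.} By (\ref{crude}) and
(\ref{borell}), this class contributes at most
\[
\kappa^C(1+1/u)\,e^{-(2M+\delta''/2)\kappa}.
\]
By (\ref{logtail}), this is $o(T_*F(\mu)\Theta)$.

\emph{Class 2: the remaining realizations with
$\lambda_1\le\mu+\delta'\kappa^2$.} These are $\delta$-wells, and
(\ref{onemode}) applies. We may average $\Pi$ over the whole window
$|\lambda_1-\mu|\le\delta'\kappa^2$. The added realizations belong to class 1
and are negligible, because $\Pi\le\kappa^C(1+1/u)$ in the window.

Put $\lambda_1=\mu-\zeta T_*$. By (\ref{slope}), the probability density of
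$\zeta$ is $F(\mu)e^{-\zeta}[1+o(1)]$ for bounded $\zeta$. Throughout the
window it is at most $CF(\mu)e^{-\zeta+C\delta'|\zeta|}$. Take
$C\delta'<1/\tau_0-1$. Then (\ref{dom}) makes the contribution of large
$|\zeta|$ uniformly small relative to $\Theta$. This class contributes
\[
T_*F(\mu)\,\Theta(u,\tau)\,e^s\,[1+O(\eta)+o(1)] .
\]

\emph{Class 3: all other realizations.} Here $\lambda_1>\mu+\delta'\kappa^2$.
By (\ref{coerc}), the one-particle sum $z=\Tr e^{-(H-\mu')/T}$ is at most
$C\kappa^3e^{-(\lambda_1-\mu')/T}=o(1)$. The potential $P_L$ lies between
$T\ln(1+z)$ and its ideal gas value, so $P_L=Tz[1+o(1)]$.

Put $\rho=r^2/4M\kappa$ and $\rho_1=\min(\rho,\sqrt{1-\delta'})$. Equation
(\ref{keller}) and $\kappa^2/T=M\kappa/\tau$ give
\begin{equation}
z\le\exp\{-(M\kappa/\tau)[1-\rho_1^2-o(1)]\}. \label{zb}
\end{equation}
Fix a small $\rho_0>0$, and put $\theta=\min(1,1/2\tau)$. Divide the bounded
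range $\rho\ge\rho_0$ into finitely many short intervals. By (\ref{borell})
and (\ref{zb}), the exponential rate of the contribution of an interval, in
units of $2M\kappa$ and up to an error controlled by its length, is at least
\[
\rho_1+\theta(1-\rho_1^2)\ge\theta+\rho_1-\rho_1^2 .
\]
This exceeds $\theta$ by a positive constant. The larger of $F(\mu)$ and
$e^{\mu/T}$ has rate $\theta$, so these realizations are negligible.

There remain the realizations with $\rho<\rho_0$, all of which lie in class 3.
If $\tau\le1/4$, then (\ref{zb}) gives $z\le e^{-3M\kappa}$, which is
negligible. If $\tau\ge1/4$, then $T\to\infty$. By (\ref{cmp}) and Weyl's law,
\[
T^{-3/2}\Tr e^{-H/T}\to L^3/(4\pi)^{3/2}
\]
for almost every realization. By (\ref{coerc}), for $\rho<\rho_0$ the left
side is at most $Ce^{\Lambda/T}\le Ce^{C\rho_0r^2}\le Ce^{r^2/4}$. This is
integrable by (\ref{borell}). By dominated convergence the contribution is
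$L^3Tn_Be^{s/\tau}[1+o(1)]$, where
\[
n_B=(T/4\pi)^{3/2}e^{\mu/T}
\]
is the density of a Boltzmann gas. For $\tau\le1/4$ this term is itself
negligible, so it may be kept in all cases.

We add the three classes and let $\eta\to0$. The estimates are uniform in $T$,
so the result for the cube also holds at $T=0$, with $n_B=0$. Insert it into
(\ref{sand}), where $C_0$ changes $s$ by $o(1)$. Then use (\ref{NF}) and let
$L\to\infty$ after $\kappa\to\infty$. Uniformly for $|s|\le1$ we obtain
\begin{equation}
p(\mu+sT_*)=\big[T_*N(\mu)\,\Theta(u,\tau)\,e^s+Tn_B\,e^{s/\tau}\big][1+o(1)].
\label{press}
\end{equation}
By convexity, $n$ lies between the difference quotients of $p$ at $\pm s$. Let
$\kappa\to\infty$ and then $s\to0$, recalling that the second term matters only
for $\tau\ge1/4$. This proves the equation of state
\begin{equation}
\boxed{\ n=\big[N(\mu)\,\Theta(u,\tau)+n_B\big][1+o(1)],\qquad
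p=\big[T_*N(\mu)\,\Theta(u,\tau)+Tn_B\big][1+o(1)]\ } \label{eos}
\end{equation}
as $\mu\to-\infty$, uniformly in $0<a\le a_0$ and $0\le T\le\tau_0T_*$. At
$T=0$ it is Eq.~(\ref{main}).

The zero-temperature relation is easily inverted. The quantity $a/(1-e^{-u})$
lies between $1/32\pi\kappa^2$ and $a_0+1/32\pi\kappa^2$, and $n$ is monotone
in $\mu$. Equation (\ref{logtail}) therefore gives, in the original units and
uniformly in $a$,
\begin{equation}
\mu=-\frac{E_0}{A^2}\ln^2\Big(\frac{E_0}{gn}\Big)[1+o(1)]
\qquad\text{as }gn/E_0\to0. \label{mu}
\end{equation}

The same estimates determine the correlator at $T=0$. Let $\gamma$ be the
one-body density matrix of the ground state in a large cube, averaged over the
ground space if it is degenerate. Put
\[
\mathcal G(x)=\frac{\E\int\gamma(x'+x,x')\,dx'}{\E\Tr\gamma}.
\]
Localize the state with the functions $\chi_j$, taking $L=2$ and
$\mu'=\mu+C_0$. In a cube of class 2, let $\mathcal N'$ count the particles
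outside $\phi$. In any other cube, let it count all particles. In every cube
\begin{equation}
H_k-\mu'k\ge c\kappa^2\mathcal N'-R , \label{depl}
\end{equation}
where $c$ may depend on $\eta$. In class 1 we take $R=P_L(\mu'+\kappa^2/2)$,
and in class 3 we take $R=0$. In class 2, by (\ref{exc}), we take
$R=\Pi(\mu'-\lambda_1;(1-\eta)^2U,0)$, with $a$ replaced by
$\min(a,\kappa^{-3/2})$. The estimates above give $\E R\le CT_*n$.

The grand canonical energy of the ground state is nonpositive. Summing
(\ref{depl}) over the cubes shows that, in the thermodynamic limit, the
fraction of particles counted by $\mathcal N'$ is at most
$CT_*/\kappa^2\to0$. All other particles occupy orbitals $\phi$, which by
(\ref{well}) are as close to translates of $\phi_*$ as we wish when $\delta$
is small. The cross terms vanish in the limit by the Cauchy--Schwarz
inequality. The localization itself has no effect at distances $1/\kappa$,
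since $\sum_j\chi_j(x')\chi_j(x'+x)=1+O(|x|^2)$. Hence, for any limit point in
the volume, for each $y$, and uniformly in $a$,
\begin{equation}
\mathcal G(y/\kappa)\longrightarrow\frac1M\int Q(y')\,Q(y'+y)\,dy'
\qquad\text{as }\mu\to-\infty . \label{corr}
\end{equation}
The momentum distribution, in units of $\kappa$, thus converges weakly to the
normalized $|\hat Q|^2$. In particular, the fraction of particles at zero
momentum tends to zero.

\section{Discussion}

The equation of state of strongly localized hard-sphere bosons has been
reduced to a single one-particle quantity, $N(\mu)$. The zero-temperature
formula has a simple meaning. A well holds more than $j$ bosons if its level
lies below $\mu-jU$. The density of such wells is $N(\mu)e^{-ju}$, and
(\ref{main}) is the sum of this geometric series. The norm of the instanton
cancels in the ratio $u=U/T_*$. The law $p=nT_*$ is that of an ideal gas, with
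a temperature set by the disorder and independent of the interaction.

For $u\ll1$ a well contains many bosons, and $gn\simeq N(\mu)/4K_0|\mu|$. This
is the regime of Refs.~\cite{BB,FNP}. The one-loop calculation
\cite{Cardy,BP}, which we have neither proved nor used, gives
$N\propto\mu^2\exp(-A\sqrt{|\mu|/E_0})$. With it one recovers the form of
(\ref{old}) up to a constant factor, but with $A\approx13.36$ in place of $4$.

At any fixed coupling this regime ends at $|\mu|\sim1/4gK_0$. Beyond it
$n\simeq N(\mu)$, so the density no longer depends on $g$, and the bosons fill
the tail as free fermions would. Equation (\ref{old}) misses this crossover,
since it predicts $n\propto1/g$ at every $\mu$.

At fixed $a$ and positive temperature, the two terms of (\ref{eos}) have
logarithms asymptotic to $-2M\kappa$ and $-M\kappa/\tau$. For $\tau<1/2$ almost
all particles are in the wells, and $n\simeq N(\mu)\pi\tau/\sin\pi\tau$. For
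$\tau>1/2$ almost all belong to the Boltzmann gas. The wells therefore empty at
$T=T_*/2$, and this change becomes sharp as the density tends to zero.

Our results are asymptotic in $|\mu|/E_0$, and we have no estimate of the rate
of convergence. They do not describe densities $n\sim E_0/g$. Equation
(\ref{corr}) concerns distances of the order of the size of a well, and does
not exclude a weak phase coherence between distant wells. The transition to
the superfluid is therefore outside the scope of this calculation.

\end{document}
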